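\documentclass[11pt]{amsart}
\usepackage{amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\epsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Q}{\mathcal Q}
\newcommand{\R}{\mathcal R}
\newcommand{\F}{\mathcal F}
\newcommand{\K}{\mathcal K}
\newcommand{\U}{\mathcal U}
\newcommand{\E}{\mathbb E}
\newcommand{\Tr}{\mathrm{Tr}}

\begin{document}

\title{Decomposable approximations with central summands}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brown, Carri\'on and White showed that a nuclear $C^*$-algebra has completely positive approximations whose outgoing maps are asymptotically order zero and whose incoming maps are convex combinations of order zero maps. We prove that one can also make every individual term of the convex combination close in norm to multiplication by an approximately central positive contraction. We further show that each separable nuclear $C^*$-algebra with a faithful trace embeds, preserving the trace, into a simple nuclear $C^*$-algebra with a unique trace. This reduces the quasidiagonality of all traces on nuclear $C^*$-algebras to the simple monotracial case, for which Lin has announced a proof.
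\end{abstract}

\maketitle

\section{Introduction}

Much of the structure theory of nuclear $C^*$-algebras depends on how well their finite-dimensional approximations can be chosen. By the work of Choi and Effros \cite{CE} and of Kirchberg \cite{K}, a nuclear $C^*$-algebra $A$ admits completely positive contractive (c.p.c.) maps
\begin{equation}\label{e:cpap}
A\xrightarrow{\psi_i}F_i\xrightarrow{\phi_i}A
\end{equation}
through finite-dimensional algebras with $\phi_i\psi_i\to\id_A$ in point-norm. Hirshberg, Kirchberg and White \cite{HKW} arranged that
\begin{equation}\label{e:convex}
\phi_i=\sum_k\lambda_{i,k}\phi_{i,k}
\end{equation}
is a finite convex combination of c.p.c.\ order zero maps. Brown, Carri\'on and White \cite[Theorem 3.1]{BCW} added that the $\psi_i$ can be asymptotically order zero, and Carri\'on and Schafhauser \cite{CS} extended this from identity maps to nuclear order zero maps.

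These results compare only the average \eqref{e:convex} with the identity. Our main result, Theorem \ref{t:main}, controls every term. Keeping all the properties above, we find positive contractions $h_{i,k}\in A$ such that
\begin{equation}\label{e:central}
\lim_i\max_k\|\phi_{i,k}\psi_i(a)-h_{i,k}a\|=0,\qquad a\in A.
\end{equation}
Taking adjoints shows that the $h_{i,k}$ are asymptotically central, uniformly in $k$. The errors in \eqref{e:central} are not weighted by $\lambda_{i,k}$, and the $h_{i,k}$ average to an approximate unit. So each $h_{i,k}$ cuts out a piece of $A$ on which a single order zero map gives a norm approximation, and on average these pieces fill $A$.

Central summands are a basic feature of finite nuclear dimension, where a bounded number of them add up to the identity \cite[Proposition 4.3]{WZ}, \cite{Rob}. They are therefore available for separable nuclear $\mathcal Z$-stable algebras, by the recent dimension bound of \cite{OAI}. For simple finite nuclear $\mathcal Z$-stable algebras, Lin \cite{Lin} obtains a single piece of this kind with small complement. Theorem \ref{t:main} needs no regularity hypothesis, and its proof uses neither of these two preprints. It is an analogue for $C^*$-algebras of the fact that property A implies metric sparsification \cite{BNSWW}.

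The second result of \cite{BCW} is that, for separable nuclear $A$, the $\psi_i$ can be made asymptotically multiplicative, retaining \eqref{e:convex}, exactly when $A$ and all its traces are quasidiagonal. For unital simple $A$ we show that \eqref{e:central} can be added under the same hypothesis (Theorem \ref{t:mult}). In general it cannot (Remark \ref{r:cone}).

One would also like to drop the hypothesis on traces. For quasidiagonal nuclear algebras satisfying the UCT it is automatic \cite{TWW,Gabe}; the question without the UCT is part of \cite[Problem IX]{STW}. We reduce it to unital simple algebras with a unique trace, by means of an embedding theorem (Theorem \ref{t:embed}). Lin's preprint \cite[Theorem 1.3]{Lin} asserts that all traces on unital separable simple nuclear $C^*$-algebras are quasidiagonal. Granting this, Corollary \ref{c:qd} shows that all traces on all nuclear $C^*$-algebras are quasidiagonal, so the hypothesis can be dropped. We do not prove the simple case and have not verified Lin's proof. None of the numbered results below depends on it.

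The main theorem and the embedding theorem start from the same model. Schafhauser's AF embedding theorem \cite{Sch}, applied to the cone over $A$, lets an algebra with a faithful trace act by multipliers on a weakly dense hereditary subalgebra of a UHF algebra. Iterating this action gives the embedding theorem. For the main theorem, the model supplies norm approximations in II$_1$ factors, while Voiculescu-type arguments handle the infinite factors. As in \cite{HKW,BCW}, we then return from von Neumann algebras to $A$ and finish with the Hahn--Banach theorem. The difference is that a norm estimate has to survive the return to $A$.

\section{Quasidiagonal traces}

A \emph{trace} is a tracial state, and a \emph{tracial weight} is a densely defined lower semicontinuous trace. We write $\Q$ for the universal UHF algebra and regard it as a weakly dense subalgebra of the hyperfinite II$_1$ factor $\R$. Both traces are denoted $\tau_\Q$. The cone $C_0((0,1])\otimes A$ is denoted $CA$, and $\U$ is a free ultrafilter on $\mathbb N$. Standard facts about nuclearity and quasidiagonality can be found in \cite{BO}.

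\begin{definition}
A trace $\tau$ on $A$ is \emph{quasidiagonal} if it is a weak$^*$ limit of functionals $\tau_i\circ\psi_i$, where the $\psi_i\colon A\to F_i$ are asymptotically multiplicative c.p.c.\ maps into finite-dimensional algebras and $\tau_i$ is a trace on $F_i$.
\end{definition}

\begin{theorem}\label{t:embed}
Let $A$ be a separable nuclear $C^*$-algebra with a faithful trace $\tau$. There are a unital, simple, separable, nuclear, $\Q$-stable $C^*$-algebra $B$ with a unique trace $\tau_B$, and an embedding $A\to B$ under which $\tau_B$ restricts to $\tau$.
\end{theorem}

Before proving this, we give its consequence for approximations.

\begin{corollary}\label{c:qd}
The following statements are equivalent.
\begin{enumerate}[\rm(i)]
\item Every unital, simple, separable, nuclear, $\Q$-stable $C^*$-algebra with a unique trace is quasidiagonal.
\item Every trace on every nuclear $C^*$-algebra is quasidiagonal.
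\end{enumerate}
If they hold, then a separable nuclear $C^*$-algebra has approximations \eqref{e:cpap} satisfying \eqref{e:convex}, with $\psi_i$ asymptotically multiplicative, if and only if it is quasidiagonal.
\end{corollary}

\begin{proof}
An algebra with a faithful quasidiagonal trace is quasidiagonal, so (ii) implies (i). Assume (i), and let $\tau$ be a trace on a nuclear algebra $A$. Each finite subset of $A$ lies in a separable nuclear subalgebra on which $\tau$ has norm one. By Arveson's extension theorem we may therefore assume that $A$ is separable. Passing to the quotient by $\{a:\tau(a^*a)=0\}$, we may also assume that $\tau$ is faithful.

Take $B$ from Theorem \ref{t:embed}. A unital quasidiagonal algebra has at least one quasidiagonal trace, so $\tau_B$ is quasidiagonal, and hence so is $\tau$. The last assertion follows from \cite[Theorem 2.2]{BCW}, which was recalled in the introduction.
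\end{proof}

We use the following special case of Schafhauser's existence and uniqueness theorems. Here $\Q_\U$ is the norm ultrapower.

\begin{theorem}[{\cite[Theorem D and Proposition 4.3]{Sch}}]\label{t:sch}
Let $D$ be a separable unital nuclear $C^*$-algebra satisfying the UCT, with $K_0(D)=\mathbb Z[1_D]$, and let $\sigma$ be a faithful trace on $D$. There is a unital $^*$-homomorphism $D\to\Q$ inducing $\sigma$. Any two unital $^*$-homomorphisms $D\to\Q_\U$ inducing $\sigma$ are unitarily equivalent.
\end{theorem}

\begin{lemma}\label{l:model}
Let $A$ be a separable unital nuclear $C^*$-algebra with a faithful trace $\tau$. There are a $^*$-homomorphism $\Theta\colon CA\to\Q$ and a unital embedding $\lambda\colon A\to\R$ such that $\tau_\Q\circ\lambda=\tau$ and
\begin{equation}\label{e:model}
\Theta(f\otimes a)=\Theta(f\otimes1)\lambda(a),\qquad
\tau_\Q(\Theta(f\otimes a))=\tau(a)\int_0^1f(t)\,dt
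\end{equation}
for all $f\in C_0((0,1])$ and $a\in A$. The hereditary subalgebra $I\subset\Q$ generated by $\Theta(CA)$ has the following properties.
\begin{enumerate}[\rm(i)]
\item $I$ is simple, nuclear and weakly dense in $\R$, and $\lambda(A)I\subset I$.
\item The restriction of $\tau_\Q$ is the unique trace on $I$.
\item $I$ contains a projection $p$ with $\tau_\Q(p)=1/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The unitization of $CA$ is a subalgebra of $C([0,1],A)$ and is homotopy equivalent to $\mathbb C$. The product of Lebesgue measure and $\tau$ is a faithful trace on it. Theorem \ref{t:sch} therefore gives $\Theta$ with the stated trace.

Put $g_n(t)=t^{1/n}$. The elements $\Theta(g_n\otimes1)$ increase to a projection of trace one in $\R$, and so to $1$. Thus $\Theta$ extends to a unital $^*$-homomorphism from the multiplier algebra of $CA$ to $\R$. Let $\lambda(a)$ be the image of $1\otimes a$. Then \eqref{e:model} holds, and letting $f=g_n$ with $n\to\infty$ gives $\tau_\Q\circ\lambda=\tau$. In particular $\lambda$ is injective.

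The algebra $I$ is the closed span of $\Theta(CA)\Q\Theta(CA)$, so $\lambda(A)I\subset I$. It is weakly dense because $\Theta(g_n\otimes1)\to1$ strongly. Being hereditary in $\Q$, it is simple and AF. It is therefore the closure of an increasing union of corners $p_n\Q p_n$, where the $p_n$ are projections with $\tau_\Q(p_n)\to1$. Each nonzero corner is isomorphic to $\Q$, which gives (ii) and (iii).
\end{proof}

The construction below is modelled on the core of a Toeplitz--Pimsner algebra. Kumjian \cite{Kum} used such algebras to embed a given algebra in a simple purely infinite one. Crossed products by corner endomorphisms, as in \cite{Ror}, and the Rokhlin averaging in Step 4 are also familiar devices. What Lemma \ref{l:model} adds is that $I$ has total trace one, and this allows the trace to survive.

\begin{proof}[Proof of Theorem \ref{t:embed}]
If $A$ is not unital, then $\tau$ extends to a faithful trace on its unitization. So we may assume that $A$ is unital. Take $\lambda$, $I$ and $p$ from Lemma \ref{l:model}, and identify $A$ with $\lambda(A)$. Then $T=A+I$ is a unital $C^*$-subalgebra of $\R$ containing $I$ as an ideal. Inside the infinite minimal tensor power $T^{\otimes\infty}$, set
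\[
L_n=I^{\otimes n}\otimes A\otimes1\otimes1\otimes\cdots,\qquad P_n=L_0+\dots+L_n\qquad(n\ge0).
\]
For $m\le n$, both $L_mL_n$ and $L_nL_m$ lie in $L_n$. By induction, $P_n$ is a $C^*$-algebra, $L_n$ is an ideal of $P_n$, and for $n\geq 1$ the algebra $P_n/L_n$ is a quotient of $P_{n-1}$. Hence $P=\overline{\bigcup_nP_n}$ is separable, unital and nuclear.

We identify $A$ with $L_0$. The product trace restricts to a trace $\tau_P$ on $P$ extending $\tau$. Since $I\otimes L_n=L_{n+1}$, we have $I\otimes P\subset P$. In particular
\[
\rho\colon P\to P,\qquad\rho(x)=p\otimes x,
\]
is an injective endomorphism, and $\tau_P\circ\rho=\frac12\tau_P$.

\emph{Step 1. Every nonzero ideal $J$ of $P$ contains $\rho^n(1)$ for some $n$.}
Choose $m$ and a nonzero $x\in J\cap P_m$, so that $x\in T^{\otimes(m+1)}\otimes1$. The ideal $I^{\otimes(m+1)}$ of $T^{\otimes(m+1)}$ is essential, by weak density. Also $I^{\otimes(m+1)}\otimes1\subset L_{m+1}\subset P$. So $J$ has nonzero intersection with the simple algebra $I^{\otimes(m+1)}\otimes1$, and therefore contains it. This algebra contains $\rho^{m+1}(1)$.

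\emph{Step 2. If $\sigma$ is a trace on $P$ with $\sigma\circ\rho=\frac12\sigma$, then $\sigma=\tau_P$.}
For $y\in P_+$, the functional $x\mapsto\sigma(x\otimes y)$ on $I$ is positive and tracial, so it is a multiple of $\tau_\Q$. Evaluating at $p$ gives
\begin{equation}\label{e:product}
\sigma(x\otimes y)=\tau_\Q(x)\sigma(y),\qquad x\in I,\ y\in P.
\end{equation}
Let $(e_n)$ be an approximate unit of $I$. Then $\sigma(e_n\otimes1)\to1$, so for $a\in A$ we have
\[
\sigma(a)=\lim_n\sigma(e_na\otimes1)=\lim_n\tau_\Q(e_na)=\tau(a).
\]
Thus $\sigma=\tau_P$ on $L_0$, and \eqref{e:product} extends this inductively to each $L_n$.

\emph{Step 3. Construction of $B$.}
Let $P_\infty$ be the inductive limit of $P\xrightarrow{\rho}P\xrightarrow{\rho}\cdots$, with $P$ identified with the first term. Then $\rho$ extends to an automorphism $\alpha_0$ of $P_\infty$, and the algebras $\alpha_0^{-n}(P)$ increase and have dense union. Their units form an approximate unit of $P_\infty$. The formula $\tau_\infty(\alpha_0^{-n}(x))=2^n\tau_P(x)$ defines compatible bounded tracial functionals on the corresponding corners. It thus defines a tracial weight $\tau_\infty$ on $P_\infty$ with $\tau_\infty\circ\alpha_0=\frac12\tau_\infty$.

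Let $\Tr$ be the tracial weight on $\Q\otimes\K$ that takes the value $1$ at $q=1\otimes e_{11}$. Choose an automorphism $\gamma$ of $\Q\otimes\K$ with $\Tr\circ\gamma=2\Tr$. Let $\beta$ be the automorphism of $\Q=\bigotimes_{k\ge1}M_k$ that acts on each $M_k$ by conjugation with the cyclic shift. Put
\[
C=P_\infty\otimes(\Q\otimes\K)\otimes\Q,\qquad
\alpha=\alpha_0\otimes\gamma\otimes\beta,\qquad
e=1_P\otimes q\otimes1,
\]
and $B=e(C\rtimes_\alpha\mathbb Z)e$. This algebra is separable, unital and nuclear.

Let $\E\colon C\rtimes_\alpha\mathbb Z\to C$ be the canonical faithful conditional expectation. The tracial weight $\tau_\infty\otimes\Tr\otimes\tau_\Q$ is $\alpha$-invariant, so its composition with $\E$ restricts to a trace $\tau_B$ on $B$. The map $a\mapsto a\otimes q\otimes1$ is a unital trace-preserving embedding of $A$ into $B$.

\emph{Step 4. $B$ is simple and $\tau_B$ is its only trace.}
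Let $r_{k,1},\dots,r_{k,k}$ be the diagonal matrix units of $M_k$ in the last tensor factor $\Q$, regarded as multipliers of $C$. They sum to $1$, commute with $e$, and are permuted cyclically by $\alpha$. We have
\begin{equation}\label{e:rokhlin}
\E(x)=\lim_{k\to\infty}\sum_{j=1}^kr_{k,j}\,x\,r_{k,j},\qquad x\in C\rtimes_\alpha\mathbb Z.
\end{equation}
Indeed, the averaging maps are contractive, so it suffices to take $x=cu^n$, where $u$ implements $\alpha$ and $c\in C$ involves only finitely many of the factors $M_k$. For large $k$ the sum is then $c$ if $n=0$, and $0$ otherwise.

By \eqref{e:rokhlin} and faithfulness of $\E$, a nonzero ideal of $C\rtimes_\alpha\mathbb Z$ meets $C$ in a nonzero $\alpha$-invariant ideal. As $\Q\otimes\K\otimes\Q$ is simple and nuclear, the latter ideal is $J\otimes\Q\otimes\K\otimes\Q$ for a nonzero $\alpha_0$-invariant ideal $J$ of $P_\infty$. Now $J$ meets some $\alpha_0^{-n}(P)$ nontrivially, and hence meets $P$ nontrivially. By Step 1 and invariance it contains every $\alpha_0^{-n}(1_P)$, so $J=P_\infty$. Thus the crossed product is simple, and so is $B$.

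Let $\sigma$ be a trace on $B$. By \eqref{e:rokhlin}, $\sigma=\sigma\circ\E$ on $B$. Since $e$ is full, $\sigma$ extends to a tracial weight on the crossed product, and this weight is finite on all projections. Its restriction to $C$ is $\alpha$-invariant. The restriction has the form $\sigma_\infty\otimes\Tr\otimes\tau_\Q$ with $\sigma_\infty(1_P)=1$, because the tracial weight on $\Q\otimes\K\otimes\Q$ is unique up to scaling. Invariance gives $\sigma_\infty\circ\alpha_0=\frac12\sigma_\infty$. Step 2 then shows that $\sigma_\infty$ and $\tau_\infty$ agree on $P$, and hence on every $\alpha_0^{-n}(P)$. So $\sigma=\tau_B$.

Replacing $B$ by $B\otimes\Q$ completes the proof.
\end{proof}

\section{The main theorem}

\begin{theorem}\label{t:main}
Let $A$ be a nuclear $C^*$-algebra, let $\F\subset A$ be finite, and let $\eps>0$. There are finite-dimensional $C^*$-algebras $F_1,\dots,F_N$, c.p.c.\ maps
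\[
A\xrightarrow{\psi_k}F_k\xrightarrow{\phi_k}A
\]
with each $\phi_k$ of order zero, and positive contractions $h_1,\dots,h_N\in A$, such that for all $a,b\in\F$ and every $k$:
\begin{enumerate}[\rm(1)]
\item $\big\|\frac1N\sum_{j=1}^N\phi_j\psi_j(a)-a\big\|<\eps$;
\item $\|\psi_k(a)\psi_k(b)\|<\|ab\|+\eps$;
\item $\|\phi_k\psi_k(a)-h_ka\|<\eps$ and $\|\phi_k\psi_k(a)-ah_k\|<\eps$.
\end{enumerate}
\end{theorem}

Put $F=\bigoplus_kF_k$, $\psi=\bigoplus_k\psi_k$ and $\phi(x_1,\dots,x_N)=\frac1N\sum_k\phi_k(x_k)$. Then (1) and (2) give \cite[Theorem 3.1]{BCW}, and (3) gives \eqref{e:central}. There is also a multiplicative version.

\begin{theorem}\label{t:mult}
Let $A$ be a unital, simple, separable, nuclear $C^*$-algebra. Then $A$ and all its traces are quasidiagonal if and only if, for all $\F$ and $\eps$, the maps in Theorem \ref{t:main} can be chosen so that also
\begin{equation}\label{e:mult}
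\|\psi_k(ab)-\psi_k(a)\psi_k(b)\|<\eps,\qquad a,b\in\F,\quad k=1,\dots,N.
\end{equation}
\end{theorem}

We construct the summands one at a time, using the following terminology.

\begin{definition}\label{d:colour}
Let $\pi\colon A\to C$ be a unital $^*$-homomorphism, let $\F\subset A$ be finite, and let $\eps>0$. An \emph{$(\F,\eps)$-colour} for $\pi$ is a pair of c.p.c.\ maps $A\xrightarrow{\psi}F\xrightarrow{\phi}C$, with $F$ finite-dimensional and $\phi$ of order zero, such that
\[
\|\phi\psi(a)-\phi\psi(1)\pi(a)\|<\eps,\qquad
\|\psi(a)\psi(b)\|<\|ab\|+\eps\qquad(a,b\in\F).
\]
Its \emph{level} is the positive contraction $h=\phi\psi(1)$.

When $C$ is a von Neumann algebra, we call $\pi$ \emph{colourable} if, for all $\F$, all $\eps,\eta>0$ and every normal state $\omega$ on $C$, there is an $(\F,\eps)$-colour for $\pi$ whose level satisfies $\omega(h)>1-\eta$.
\end{definition}

\begin{proposition}\label{p:state}
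Let $A$ be a separable unital nuclear $C^*$-algebra and let $\omega$ be a state on $A$. For every finite $\F\subset A$ and all $\eps,\eta>0$, there is an $(\F,\eps)$-colour for $\id_A$ whose level satisfies $\omega(h)>1-\eta$.
\end{proposition}

We first deduce Theorem \ref{t:main} from this proposition. Recall that c.p.c.\ order zero maps from a finite-dimensional algebra $F$ lift through any quotient map, by Loring's projectivity of the cone over $F$ (see \cite[2.4]{KW}). This has the following consequence. Suppose that $\phi\colon F\to C$ is c.p.c.\ of order zero, and that $(c_\nu)$ is a net of positive contractions in an ideal $J$ of $C$ (possibly $J=C$) that asymptotically commutes with $\phi(F)$. Then there are c.p.c.\ order zero maps $\phi_\nu\colon F\to J$ with
\begin{equation}\label{e:cut}
\lim_\nu\|\phi_\nu(x)-c_\nu\phi(x)\|=0,\qquad x\in F.
\end{equation}
To see this, lift the order zero map from $F$ to $\prod_\nu J/\bigoplus_\nu J$ induced by the maps $c_\nu^{1/2}\phi(\cdot)c_\nu^{1/2}$.

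\begin{proof}[Proof of Theorem \ref{t:main}]
We may assume that $\F$ consists of contractions and is closed under adjoints. The second estimate in (3) then follows from the first.

Suppose first that $A$ is separable and unital. Let $W$ be the convex hull of the elements $1-h$, where $h$ ranges over the levels of $(\F,\eps/2)$-colours for $\id_A$. We claim that $W$ meets the open convex set
\[
O=\{x\in A_{\mathrm{sa}}:x\le t1\text{ for some }t<\eps/2\}.
\]
Otherwise a nonzero functional $\omega$ separates these sets, with smaller values on $O$. Since $O-A_+\subset O$, it is positive, so we may take it to be a state. Then $\omega\ge\eps/2$ on $W$, contradicting Proposition \ref{p:state}.

Choose a point of $W\cap O$ with rational coefficients. Allowing repetitions, we obtain $(\F,\eps/2)$-colours $(\psi_k,\phi_k)$ whose levels satisfy $\|1-\frac1N\sum_kh_k\|<\eps/2$. Conditions (1)--(3) follow.

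In general, choose a separable nuclear subalgebra $A_0\subset A$ containing $\F$, and apply the case just proved to its unitization. Let $(c_\nu)$ be an approximate unit of $A_0$. It is quasicentral in $A_0$ itself, and hence in the unitization. Replace each $\phi_k$ by a map $\phi_{k,\nu}\colon F_k\to A_0$ as in \eqref{e:cut}, and replace $h_k$ by $\phi_{k,\nu}\psi_k(1)$. Since $c_\nu a\to a$ for $a\in\F$, the strict inequalities (1)--(3) hold for large $\nu$. Finally, extend each $\psi_k|_{A_0}$ to $A$ by Arveson's theorem.
\end{proof}

The proof of Proposition \ref{p:state} takes four lemmas. The first lets us lift colours without losing the norm estimate.

\begin{lemma}\label{l:lift}
Let $A$ be a unital $C^*$-algebra.
\begin{enumerate}[\rm(i)]
\item Let $\pi\colon A\to C$ be a unital $^*$-homomorphism and let $q\colon C\to C/J$ be a quotient map. If $(\psi,\bar\phi)$ is an $(\F,\eps)$-colour for $q\circ\pi$, then for each $\delta>0$ there is an $(\F,\eps)$-colour $(\psi,\phi)$ for $\pi$ with $\|q\circ\phi-\bar\phi\|<\delta$.
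\item Let $\pi$ be a unital representation of $A$ on a separable Hilbert space, and let $\omega$ be a normal state on $M=\pi(A)''$. Suppose that $\pi\colon A\to M$ has an $(\F,\eps)$-colour $(\psi,\bar\phi)$ whose level satisfies $\omega(\bar h)>1-\eta$. Then $\id_A$ has an $(\F,\eps)$-colour $(\psi,\phi)$ whose level satisfies $\omega(\pi(h))>1-\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Lift $\bar\phi$ to a c.p.c.\ order zero map $\phi_0\colon F\to C$. Let $(e_\nu)$ be an approximate unit of $J$ that is quasicentral in $C$. Apply \eqref{e:cut} to $\phi_0$ and $c_\nu=1-e_\nu$, obtaining order zero maps $\phi_\nu\colon F\to C$. Then $q\circ\phi_\nu\to\bar\phi$. Moreover, for $a\in\F$,
\begin{align*}
\lim_\nu\|\phi_\nu\psi(a)-\phi_\nu\psi(1)\pi(a)\|
&=\lim_\nu\big\|(1-e_\nu)\big(\phi_0\psi(a)-\phi_0\psi(1)\pi(a)\big)\big\|\\
&=\|\bar\phi\psi(a)-\bar\phi\psi(1)q(\pi(a))\|<\eps.
\end{align*}
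Take $\phi=\phi_\nu$ for large $\nu$.

(ii) Let $C\subset\ell^\infty(A)$ be the $C^*$-algebra of sequences $(x_n)$ for which $\pi(x_n)$ converges in the strong$^*$ topology. The limit map $q\colon C\to M$ is a $^*$-homomorphism. It is surjective by Kaplansky's density theorem and separability of the Hilbert space.

Apply (i) to the inclusion of $A$ as the constant sequences, with $\delta<\omega(\bar h)-(1-\eta)$. This gives a colour $(\psi,(\phi_n)_n)$. Each coordinate $(\psi,\phi_n)$ is an $(\F,\eps)$-colour for $\id_A$, and $\lim_n\omega(\pi(\phi_n\psi(1)))>1-\eta$.
\end{proof}

\begin{lemma}\label{l:finite}
Let $A$ be a separable unital nuclear $C^*$-algebra.
\begin{enumerate}[\rm(i)]
\item Every unital $^*$-homomorphism $\pi\colon A\to\mathcal B(H)$ is colourable.
\item Every unital embedding $\pi$ of $A$ into a II$_1$ factor $M$ is colourable.
\end{enumerate}
\end{lemma}

\begin{proof}
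(i) Choose a quasicentral approximate unit $(h_\nu)$ of $\K(H)$ consisting of finite-rank positive contractions. Let $\psi_\nu(a)=h_\nu^{1/2}\pi(a)h_\nu^{1/2}$, regarded as an element of $\mathcal B(h_\nu H)$, and let $\phi_\nu$ be the inclusion. These maps form an $(\F,\eps)$-colour for large $\nu$, and the levels $h_\nu$ tend strongly to $1$.

(ii) Fix $\F$, $\eps$, $\eta$ and a normal state $\omega$. Choose $\delta>0$ such that every positive contraction $h\in M$ with $\tau_M(h)>1-\delta$ has $\omega(h)>1-\eta$. Take $\Theta$ and $\lambda$ from Lemma \ref{l:model} for the faithful trace $\tau_M\circ\pi$, and fix a unital inclusion $\R\subset M$.

Choose a positive contraction $f\in C_0((0,1])$ with $\int f>1-\delta$. Let $\E_n$ be the trace-preserving conditional expectation of $\Q$ onto $M_1\otimes\dots\otimes M_n$. Put $\psi_n(a)=\E_n(\Theta(f\otimes a))$, and let $\phi_n$ be the inclusion of this matrix algebra into $M$. By \eqref{e:model}, we have the norm limits
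\begin{equation}\label{e:limit}
\phi_n\psi_n(a)\to\Theta(f\otimes1)\lambda(a),\qquad
\psi_n(a)\psi_n(b)\to\Theta(f^2\otimes ab).
\end{equation}
For large $n$ we therefore have an $(\F,\eps)$-colour $(\psi,\phi)$ for $\lambda$ whose level has trace greater than $1-\delta$. Fix it.

The maps $\lambda$ and $\pi$ induce the same trace on the separable nuclear algebra $A$. By a standard consequence of Connes' theorem, they are approximately unitarily equivalent in $\|\cdot\|_2$ (see the discussion preceding \cite[Lemma 2.5]{BCW}). So there is a unitary $u$ in the tracial ultrapower $M^\U$ with $u\lambda(a)u^*=\pi(a)$ for all $a\in A$. Then $(\psi,u\phi(\cdot)u^*)$ is an $(\F,\eps)$-colour for $\pi\colon A\to M^\U$, and the trace of its level is unchanged.

Lift this colour through $\ell^\infty(M)\to M^\U$ by Lemma \ref{l:lift}(i), keeping the limit trace of the level greater than $1-\delta$. Every coordinate of the lift is an $(\F,\eps)$-colour for $\pi\colon A\to M$, and some coordinate has a level of trace greater than $1-\delta$.
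\end{proof}

For a factor $M$, let $\K(M)$ be the norm-closed ideal generated by the finite projections. It is zero when $M$ has type III. The next lemma is a version of Voiculescu's theorem. Results of this kind are known (see \cite{CGNN}), and we include the standard argument.

\begin{lemma}\label{l:voic}
Let $M$ be a $\sigma$-finite factor of type II$_\infty$ or III, and let $A$ be a separable unital nuclear $C^*$-algebra. Any two unital $^*$-homomorphisms $\pi_1,\pi_2\colon A\to M$ that are injective modulo $\K(M)$ are approximately unitarily equivalent in norm.
\end{lemma}

\begin{proof}
Identify $A$ with $\pi_1(A)$. We first show that every unital completely positive (u.c.p.) map $\theta\colon A\to M$ is a point-norm limit of maps $a\mapsto v^*av$ with $v\in M$ an isometry.

By nuclearity we may assume that $\theta=\theta_2\circ\theta_1$, with u.c.p.\ maps $\theta_1\colon A\to M_n$ and $\theta_2\colon M_n\to M$. Fix a unital embedding $\iota\colon M_n\to M$. Since $M$ is properly infinite, \cite[Proposition 2.1]{Haa} gives an isometry $z\in M$ with $\theta_2=z^*\iota(\cdot)z$. So it is enough to treat $\theta=\iota\circ\theta_1$.

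Define a state on $M_n(A)$ by
\[
\sigma((a_{ij}))=\frac1n\sum_{i,j}\theta_1(a_{ij})_{ij}.
\]
The algebra $M_n(A)$ embeds in $M_n(M/\K(M))$, which is unital, simple and infinite-dimensional. The pure states of the latter algebra are weak$^*$ dense in its states \cite[11.2.4]{Dix}. So, given a finite set $\mathcal G\subset M_n(A)$ and $\delta>0$, there is a pure state $\sigma'$ of $M_n(M)$ that vanishes on $M_n(\K(M))$ and is within $\delta$ of $\sigma$ on $\mathcal G$.

By excision \cite[Proposition 2.2]{AAP}, there is a positive contraction $b\in M_n(M)$ with $\sigma'(b)=1$ and $\|b(x-\sigma'(x))b\|<\delta$ for $x\in\mathcal G$. The spectral projection $r=1_{[1/2,1]}(b)$ has $\sigma'(r)=1$, so it is infinite. It also satisfies $\|r(x-\sigma(x))r\|<5\delta$ for $x\in\mathcal G$.

Choose a column $w=(w_1,\dots,w_n)^{\mathrm T}$ over $M$ with $w^*w=1$ and $ww^*=r$. Then $\|w^*xw-\sigma(x)1\|<5\delta$ for $x\in\mathcal G$. Taking $\mathcal G$ to consist of the elements $e_{ij}\otimes a$, with $a$ in a finite set containing $1$, we get $\|w_i^*aw_j-\frac1n\theta_1(a)_{ij}1\|<5\delta$. Consequently $v_0=\sqrt n\sum_jw_j\iota(e_{1j})$ satisfies
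\[
\|v_0^*av_0-\iota(\theta_1(a))\|<5n^3\delta
\]
on that set. For small $\delta$, the isometry $v_0(v_0^*v_0)^{-1/2}$ proves the assertion.

Now choose isometries $s_1,s_2,\ldots\in M$ with $\sum_is_is_i^*=1$ strongly, and put $\theta=\sum_is_i\pi_2(\cdot)s_i^*$. Take isometries $v_n$ with $v_n^*\pi_1(a)v_n\to\theta(a)$ for all $a\in A$. As $\theta$ is a $^*$-homomorphism, expanding the square shows that $\pi_1(a)v_n-v_n\theta(a)\to0$.

The isometry $S=\sum_is_{i+1}s_i^*$ commutes with $\theta(A)$, and $SS^*+s_1s_1^*=1$. Hence
\[
x_n=v_nSv_n^*+1-v_nv_n^*,\qquad y_n=v_ns_1
\]
are isometries with $x_nx_n^*+y_ny_n^*=1$, and
\[
\pi_1(a)x_n-x_n\pi_1(a)\to0,\qquad\pi_1(a)y_n-y_n\pi_2(a)\to0.
\]
Interchanging $\pi_1$ and $\pi_2$ gives isometries $x_n',y_n'$ with the corresponding properties. The unitaries $u_n=x_ny_n'^*+y_nx_n'^*$ then satisfy $\pi_1(a)u_n-u_n\pi_2(a)\to0$.
\end{proof}

\begin{lemma}\label{l:factor}
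Let $\pi$ be a unital factor representation of a separable unital nuclear $C^*$-algebra $A$ on a separable Hilbert space. Then $\pi\colon A\to M=\pi(A)''$ is colourable.
\end{lemma}

\begin{proof}
A colour for the inclusion $\pi(A)\subset M$ gives one for $\pi$ by composition, so we may assume that $A\subset M$. Lemma \ref{l:finite} deals with types I and II$_1$, so suppose that $M$ has type II$_\infty$ or III. Fix a finite set of contractions $\F\subset A$, numbers $\eps,\eta>0$, and a normal state $\omega$.

Suppose first that $A\cap\K(M)=0$. Choose a unital normal inclusion $\mathcal B(H)\subset M$, with $H$ separable and infinite-dimensional. Choose a faithful unital representation $\pi_0\colon A\to\mathcal B(H)$ whose range contains no nonzero compact operator. The ideal $\mathcal B(H)\cap\K(M)$ is proper, so it lies in $\K(H)$. Thus $\pi_0$ is injective modulo $\K(M)$.

Lemma \ref{l:voic} gives a unitary $u\in M$ with $\|u\pi_0(a)u^*-a\|<\eps/2$ for $a\in\F$. By Lemma \ref{l:finite}(i), $\pi_0$ has an $(\F,\eps/2)$-colour whose level satisfies $\omega(uhu^*)>1-\eta$. Conjugating it by $u$ gives the required colour.

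Now suppose that $J=A\cap\K(M)\ne0$, so that $M$ has type II$_\infty$. The weak closure of $J$ is a nonzero ideal of $M$, so any approximate unit of $J$ tends strongly to $1$. Let $0<\delta<1$. Take an element of a quasicentral approximate unit of $J$, and cut off a small part of its spectrum near zero. This gives a positive contraction $g\in J$ with finite support projection $q\in M$, such that
\[
\omega(g^2)>1-\delta,\qquad\|[g,a]\|<\delta\quad(a\in\F).
\]

The algebra $D=\overline{gAg}+\mathbb Cq$ is a separable nuclear unital subalgebra of the II$_1$ factor $qMq$. Put $\mathcal G=\{gag:a\in\F\}\cup\{g^2\}$. Lemma \ref{l:finite}(ii), applied with the normalized restriction of $\omega$, gives a $(\mathcal G,\delta)$-colour $(\psi',\phi)$ for $D\subset qMq$ whose level $k$ satisfies $\omega(q-k)<\delta$.

Define $\psi(a)=\psi'(gag)$ for $a\in A$, and put $h=\phi\psi(1)$. Then $\|h-kg^2\|<\delta$. For $a,b\in\F$,
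\begin{align*}
\|\phi\psi(a)-ha\|&<\delta+\|kgag-kg^2a\|+\delta<3\delta,\\
\|\psi(a)\psi(b)\|&<\|gag^2bg\|+\delta\le\|ab\|+3\delta.
\end{align*}
By the Cauchy--Schwarz inequality, $|\omega((q-k)g^2)|\le\omega(q-k)^{1/2}<\delta^{1/2}$. Hence $\omega(h)>1-2\delta-\delta^{1/2}$. For small $\delta$, the pair $(\psi,\phi)$ is the required colour.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:state}]
Choose $0<\delta<1$ with $(1-\delta)^2>1-\eta$. For each $(\F,\eps)$-colour of $\id_A$, with level $h$, consider the open subset
\[
V_h=\{\sigma\in S(A):\sigma(h)>1-\delta\}
\]
of the state space. Lemmas \ref{l:factor} and \ref{l:lift}(ii), applied to GNS representations, show that these sets cover the factor states. Since $S(A)$ is compact and metrizable, countably many of them already do so.

Let $(\pi,\xi)$ be the GNS representation of $\omega$, put $M=\pi(A)''$, and let $\mu$ be the central measure of $\omega$ \cite[\S\S3.1 and 3.4]{Sak}. This is a Borel probability measure on $S(A)$ that is concentrated on the factor states. To each Borel set $X$ it associates a central projection $z_X\in M$, with disjoint sets giving orthogonal projections, such that
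\[
\langle z_X\pi(a)\xi,\xi\rangle=\int_X\sigma(a)\,d\mu(\sigma),\qquad a\in A.
\]
We can therefore choose $(\F,\eps)$-colours $(\psi_j,\phi_j)$ for $\id_A$ with levels $h_j$, for $j=1,\dots,m$, and disjoint Borel sets $X_j\subset V_{h_j}$ with $\sum_j\mu(X_j)>1-\delta$. Set
\[
\psi=\bigoplus_{j=1}^m\psi_j,\qquad
\bar\phi(x_1,\dots,x_m)=\sum_{j=1}^mz_{X_j}\pi(\phi_j(x_j)).
\]
As the $z_{X_j}$ are central and orthogonal, $(\psi,\bar\phi)$ is an $(\F,\eps)$-colour for $\pi\colon A\to M$. Its level $\bar h$ satisfies
\[
\langle\bar h\xi,\xi\rangle=\sum_{j=1}^m\int_{X_j}\sigma(h_j)\,d\mu(\sigma)\ge(1-\delta)^2>1-\eta.
\]
A further application of Lemma \ref{l:lift}(ii) finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:mult}]
If such maps exist, then $A$ and its traces are quasidiagonal by \cite[Theorem 2.2]{BCW}. For the converse, add \eqref{e:mult} to the definition of a colour. Lemma \ref{l:lift} does not alter the outgoing map, and the proofs of Proposition \ref{p:state} and Theorem \ref{t:main} only take direct sums of outgoing maps. So it suffices to prove Lemma \ref{l:factor} for the strengthened definition. Factor representations of $A$ are faithful, and we again assume that $A\subset M$. If $M$ is finite-dimensional there is nothing to prove.

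If $M$ is an infinite factor, then $A\cap\K(M)=0$, because $A$ is unital and simple. By Voiculescu's theorem, every faithful unital representation of a separable unital quasidiagonal algebra on a separable Hilbert space is quasidiagonal, provided its range contains no nonzero compact operator. For such representations the $h_\nu$ in Lemma \ref{l:finite}(i) can thus be taken to be projections, and the $\psi_\nu$ are then asymptotically multiplicative. This settles type I$_\infty$. Applied to $\pi_0$ in the proof of Lemma \ref{l:factor}, it also settles types II$_\infty$ and III.

Let $M$ have type II$_1$, and take $\Theta$, $\lambda$ and $f$ as in the proof of Lemma \ref{l:finite}(ii). Since $\tau=\tau_M|_A$ is quasidiagonal, there are asymptotically multiplicative u.c.p.\ maps $\psi_n\colon A\to M_{k_n}\subset\Q$ with $\tau_\Q\circ\psi_n\to\tau$. Identify $\Q\otimes\Q$ with $\Q$. The formula
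\[
g\otimes a\longmapsto\big(\psi_n(a)\otimes\Theta(g\otimes1)\big)_n
\]
defines a $^*$-homomorphism $CA\to\Q_\U$ inducing the same trace as $\Theta$.

Applying Theorem \ref{t:sch} to the unitized maps gives unitaries $u_n\in\Q$ such that the order zero maps
\[
\phi_n\colon M_{k_n}\to\Q,\qquad\phi_n(x)=u_n\big(x\otimes\Theta(f\otimes1)\big)u_n^*,
\]
satisfy $\phi_n\psi_n(a)\to\Theta(f\otimes1)\lambda(a)$ along $\U$. Use these maps in place of those in \eqref{e:limit}. They give colours for $\lambda$ satisfying \eqref{e:mult}, with levels of trace $\int f$. The rest of the proof of Lemma \ref{l:finite}(ii) applies unchanged.
\end{proof}

\begin{remark}\label{r:cone}
Theorem \ref{t:mult} fails without simplicity. Let $A$ be the unitization of the cone over $\mathcal O_2$. It is quasidiagonal and its only trace is a character, so \cite[Theorem 2.2]{BCW} applies to it.

Suppose that $A$ had approximations satisfying both Theorem \ref{t:main} and \eqref{e:mult}, with $1\in\F$ and $\eps<1/2$. Let $q\colon A\to\mathcal O_2$ be evaluation at $1$. By (1), there are an index $k$ and a matrix summand of $F_k$ on which the corresponding components $\psi'$ and $\phi'$ satisfy $\|q\phi'\psi'(1)\|\ge1/2$. An order zero map on a matrix algebra is a scalar multiple of an isometry, so (3) gives $\|\psi'(a)\|\le2\eps$ for $a\in\F\cap\ker q$.

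In the limit we obtain a nonzero $^*$-homomorphism from $\mathcal O_2$ to $\prod_nM_{r_n}/\bigoplus_nM_{r_n}$, which is impossible. We do not have an intrinsic description of the non-simple algebras for which \eqref{e:central} and asymptotic multiplicativity can be achieved together.
\end{remark}

\end{document}
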